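\documentclass[11pt]{amsart}

\usepackage{amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cyc}{\sum_{\mathrm{cyclic}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Jacobi Identity for an $\fsl_3$ Decomposition]
{The Jacobi Identity for Algebras with\\ Prescribed $\fsl_3$ Decomposition}
\author{Claude}
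\date{Autonomous unpublished manuscript}


\begin{abstract}
Benkart and Elduque characterized by a list of identities the Lie algebras
that are direct sums of adjoint, natural, dual and trivial modules for a
subalgebra $\fsl_3$. We give a short, self-contained proof of both
implications of their theorem, over any field of characteristic $\ne 2,3$.
Once scalar matrices are adjoined, the theorem follows from one formula for
the Jacobi sum, the Cayley--Hamilton theorem, and three identities of
vector algebra.
\end{abstract}

\maketitle

\section{Introduction}

Take two matrices $ub$ and $cv^*$ in opposite off-diagonal blocks of
$\fgl_{n+k}$, where $u,c$ are columns and $v^*,b$ are rows, of lengths
$n,k$ respectively. Their commutator is
\begin{equation}\label{eq:before}
[ub,cv^*]=(bc)\,uv^*-v^*(u)\,cb\ \in\ \fgl_n\oplus\fgl_k.
\end{equation}
To display its components relative to $\fsl_n$, one moves a multiple of the
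identity matrix $\sfI\in\fgl_n$ from the first term to the second:
\begin{equation}\label{eq:after}
[ub,cv^*]=(bc)\Bigl(uv^*-\frac1n v^*(u)\sfI\Bigr)
+\frac1n v^*(u)\bigl((bc)\sfI-n\,cb\bigr).
\end{equation}
Representation theory delivers brackets in the form \eqref{eq:after}, but
the Jacobi identity is much easier to see in the form \eqref{eq:before}.

This applies to any Lie algebra that contains $\fsl(\VV)$ and decomposes
under it as
\begin{equation}\label{eq:dec}
\cL=\bigl(\fsl(\VV)\otimes\sfA\bigr)\oplus(\VV\otimes\sfB)
\oplus(\VV^*\otimes\sfC)\oplus\fs,
\end{equation}
with $\fs$ the centralizer of $\fsl(\VV)$. Bahturin and Benkart
\cite[Sec.~4]{BB} described these algebras for $\dim\VV\ge4$. In dimension
$3$ the coordinate algebra $\sfA$ need only be alternative, and cross
products $\sfB\times\sfB\to\sfC$ and $\sfC\times\sfC\to\sfB$ appear.
Benkart and Elduque \cite[Thm.~2.1]{BE} found necessary and sufficient
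conditions for the Jacobi identity in this case. They are items (0)--(6) of
Theorem \ref{th:main} below. The proof in \cite{BE} takes the necessity of
(1) from the work of Berman and Moody \cite[Sec.~3]{BM} on root graded Lie
algebras, and that of (2) and (3) from \cite{BB}. It then derives (4)--(6),
and leaves the computations for sufficiency to the reader.

Parts of the theorem occur elsewhere. For $\sfB=\sfC=0$, Lie algebras are
constructed from alternative algebras in \cite{BGKN} and \cite{ABG}, and
Shang \cite[Sec.~2]{Sh} adapts the Berman--Moody argument to algebras
without a unit. Vinberg \cite{V} studies $\mathsf{SL}_3$-decompositions of
complex simple Lie algebras, De Medts and Wiedemann \cite{DW} build
$\mathsf{G}_2$-graded Lie algebras from cubic norm pairs over commutative
rings, and Yaseen \cite{Y} describes the multiplication when further
modules are allowed. We know of no other proof of the full statement.

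\begin{example}
The split Lie algebra of type $\mathsf{G}_2$ is
$\fsl_3\oplus\VV\oplus\VV^*$, with
\[
[u,v^*]=-3uv^*+v^*(u)\sfI,\quad [u_1,u_2]=2u_1\wedge u_2,\quad
[v_1^*,v_2^*]=2v_1^*\wedge v_2^*.
\]
The two terms of $[u,v^*]$ do not in general belong to the algebra.
Moreover $\sfI$, which acts as $1$ on $\VV$ and as $-1$ on $\VV^*$, is not
a derivation. So a return to the form \eqref{eq:before} takes us outside
the class of Lie algebras. This does no harm, since only bilinearity is
needed to expand a double bracket.\qed
\end{example}

In this paper we prove the theorem of Benkart and Elduque by adjoining
$\sfI\otimes\sfA$ formally. Apart from the cross products, the brackets
among the first three summands of \eqref{eq:dec} then become a single rule
\eqref{eq:one}: a commutator of $4\times4$ matrices plus a trace term.
Applying it twice gives formula \eqref{eq:J}, from which (1), (2) and (3)
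are read off in both directions. This replaces the arguments of \cite{BM}
and \cite{BB}, together with their converses. Conditions (4)--(6) come
from the same triples as in \cite{BE}, and each needs one identity of
vector algebra. No representation theory, no unit element, and no property
of alternative algebras beyond the definition is used.

The ingredients have a history. That the Jacobi sum of a commutator is an
alternating sum of associators is the classical Akivis identity. Barton and
Sudbery \cite[App.~A]{BS} use matrix associators to prove Jacobi-like
identities, corrected by derivations, for $3\times3$ matrices over
composition algebras. The Cayley--Hamilton identity of degree $3$ plays a
role like the one below in the Tits construction \cite{T,BZ}. Testing on
matrix units and gathering the multiplicity spaces into one algebra are
standard devices for root graded Lie algebras. Our contribution is the
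reduction of (1)--(3) to the one formula \eqref{eq:J}.

\section{The Jacobi identity for an $\fsl_3$ decomposition}

The ground field $\FF$ has characteristic $\ne2,3$. Let $\VV=\FF^3$ consist
of columns and $\VV^*$ of rows, with dual bases $e_i$ and $e_i^*$. The
usual vector product gives $u_1\wedge u_2=\det(u_1,u_2,\cdot\,)\in\VV^*$
for $u_1,u_2\in\VV$, and likewise $v_1^*\wedge v_2^*\in\VV$ for
$v_1^*,v_2^*\in\VV^*$. Write $\sfI$ for the identity map of $\VV$, and put
$x\circ y=xy+yx-\frac23\tr(xy)\sfI$ for $x,y\in\fsl(\VV)$.

Let $\sfA,\sfB,\sfC,\fs$ be vector spaces of any dimension. The letters
$a,b,c,d$ will always denote elements of these spaces, in this order.
Suppose given an anticommutative bracket on $\fs$, bilinear actions
$da\in\sfA$, $db\in\sfB$, $dc\in\sfC$, and bilinear maps
\begin{equation}\label{eq:maps}
\begin{gathered}
a\circ a',\ [a,a'],\ T(b,c)\in\sfA,\qquad D_{a,a'},\ D_{b,c}\in\fs,\\
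ab,\ c\times c'\in\sfB,\qquad ca,\ b\times b'\in\sfC.
\end{gathered}
\end{equation}
Here $a\circ a'$, $b\times b'$, $c\times c'$ are symmetric, while $[a,a']$
and $D_{a,a'}$ are skew-symmetric. Following \cite{BE}, extend the bracket
of $\fs$ to an anticommutative bracket on the space $\cL$ in \eqref{eq:dec}
by
\begin{equation}\label{eq:bracket}
\begin{split}
[x\otimes a,y\otimes a']&=[x,y]\otimes\tfrac12a\circ a'
  +x\circ y\otimes\tfrac12[a,a']+\tfrac13\tr(xy)D_{a,a'},\\
[x\otimes a,u\otimes b]&=xu\otimes ab,\\
[v^*\otimes c,x\otimes a]&=v^*x\otimes ca,\\
[u\otimes b,v^*\otimes c]&=\bigl(uv^*-\tfrac13v^*(u)\sfI\bigr)\otimes T(b,c)
  +\tfrac13v^*(u)D_{b,c},\\
[u_1\otimes b_1,u_2\otimes b_2]&=(u_1\wedge u_2)\otimes(b_1\times b_2),\\
[v_1^*\otimes c_1,v_2^*\otimes c_2]
  &=(v_1^*\wedge v_2^*)\otimes(c_1\times c_2),\\
[d,z\otimes m]&=z\otimes dm.
\end{split}
\end{equation}
In the last line $z\otimes m$ is any of $x\otimes a$, $u\otimes b$,
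$v^*\otimes c$. We call these elements \emph{monomials}, of \emph{types}
$\sfA$, $\sfB$, $\sfC$ respectively. Give $\sfA$ the product
$aa'=\frac12a\circ a'+\frac12[a,a']$, so that $a\circ a'=aa'+a'a$ and
$[a,a']=aa'-a'a$. Associators are written
$(m_1,m_2,m_3)=(m_1m_2)m_3-m_1(m_2m_3)$.

\begin{theorem}[Benkart--Elduque]\label{th:main}
The bracket \eqref{eq:bracket} makes $\cL$ a Lie algebra if and only if
the following hold for all values of the variables.
\begin{enumerate}
\item[(0)] $\fs$ is a Lie algebra, $\sfA,\sfB,\sfC$ are $\fs$-modules, and
the maps \eqref{eq:maps} are $\fs$-invariant.

\item[(1)] The algebra $\sfA$ is alternative, and
\[
\cyc D_{a_1,a_2a_3}=0,\qquad
D_{a_1,a_2}a_3=[[a_1,a_2],a_3]+3(a_1,a_3,a_2).
\]

\item[(2)] $a_1(a_2b)=(a_1a_2)b$, \ $(ca_1)a_2=c(a_1a_2)$, and
\[
D_{a_1,a_2}b=[a_1,a_2]b,\qquad D_{a_1,a_2}c=c[a_2,a_1].
\]

\item[(3)] $aT(b,c)=T(ab,c)$, \ $T(b,c)a=T(b,ca)$, and
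\[
D_{b,c}a=[T(b,c),a],\qquad D_{a,T(b,c)}=D_{ab,c}-D_{b,ca}.
\]

\item[(4)] The cross products satisfy
\[
\begin{split}
(b_1\times b_2)a&=(ab_1)\times b_2=b_1\times(ab_2),\\
a(c_1\times c_2)&=(c_1a)\times c_2=c_1\times(c_2a).
\end{split}
\]

\item[(5)] $D_{b,b\times b}=0$, and $T(b_1,b_2\times b_3)$ is symmetric in
$b_1,b_2,b_3$;\newline
$D_{c\times c,c}=0$, and $T(c_1\times c_2,c_3)$ is symmetric in
$c_1,c_2,c_3$.

\item[(6)] The double cross products are
\[
\begin{split}
(b_1\times b_2)\times c
 &=-\tfrac13T(b_1,c)b_2+\tfrac13D_{b_1,c}b_2-T(b_2,c)b_1,\\
b\times(c_1\times c_2)
 &=-c_2T(b,c_1)-\tfrac13c_1T(b,c_2)-\tfrac13D_{b,c_2}c_1.
\end{split}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The Jacobi sum $J(X_1,X_2,X_3)=\cyc[[X_1,X_2],X_3]$ is trilinear and
alternating. So it is enough to consider the triples with an entry in
$\fs$, and the ten unordered types of triples of monomials.

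\smallskip
\emph{An entry in $\fs$.} We have
$J(d,X,Y)=[[d,X],Y]+[X,[d,Y]]-[d,[X,Y]]$. Its vanishing for $X\in\fs$ says
that $\fs$ is a Lie algebra and that $\sfA,\sfB,\sfC$ are modules. If $X,Y$
are monomials, $J(d,X,Y)$ is obtained from the formula for $[X,Y]$ by
replacing each map $\mu(m,m')$ of \eqref{eq:maps} with
$\mu(dm,m')+\mu(m,dm')-d\mu(m,m')$. The resulting terms lie in different
summands of $\cL$, except for those with the factors $[x,y]$ and
$x\circ y$, which are separated by interchanging $x$ and $y$. None of the
factors is identically zero. Hence $J(\fs,\cL,\cL)=0$ is equivalent to (0).

\smallskip
\emph{A formula for $J$.} Let $\sfM$ be the associative algebra with matrix
units $E_{ij}$, $0\le i,j\le3$. Embed $\fgl(\VV)$, $\VV$ and $\VV^*$ in
$\sfM$ by $e_ie_j^*=E_{ij}$, $e_i=E_{i0}$ and $e_i^*=E_{0i}$, so that
$\sfI=E_{11}+E_{22}+E_{33}$. Make $\fa=\sfA\oplus\sfB\oplus\sfC$ an algebra
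with the products
\[
aa',\qquad ab,\qquad ca,\qquad bc:=T(b,c),
\]
the other five products of summands being zero. Put $[m,m']=mm'-m'm$ in
$\fa$. We compute in the vector space $(\sfM\otimes\fa)\oplus\fs$, which
contains $\cL\oplus(\sfI\otimes\sfA)$.

Let $\sfI\otimes a$ act on $\fa$ by $m\mapsto[a,m]$, and define
$[\sfI\otimes a,z\otimes m]=z\otimes[a,m]$. This extends the bracket with a
monomial linearly from $\cL$ to $\cL\oplus(\sfI\otimes\sfA)$. Set
$D_{c,b}=-D_{b,c}$ and
\begin{equation}\label{eq:delta}
\delta_{m,m'}=\tfrac13\bigl(D_{m,m'}-\sfI\otimes[m,m']\bigr)
\end{equation}
for $(m,m')$ in $\sfA\times\sfA$, $\sfB\times\sfC$ or $\sfC\times\sfB$, and
set $\delta_{m,m'}=0$ for the other pairs of summands. Then $\delta$ is
skew-symmetric, and
$[\delta_{m,m'},z\otimes m'']=z\otimes\delta_{m,m'}m''$. Since
\[
[x,y]\otimes\tfrac12a\circ a'+(xy+yx)\otimes\tfrac12[a,a']
=xy\otimes aa'-yx\otimes a'a,
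\]
the first four lines of \eqref{eq:bracket} all say that
\begin{equation}\label{eq:one}
[z\otimes m,z'\otimes m']
=zz'\otimes mm'-z'z\otimes m'm+\tr(zz')\,\delta_{m,m'}.
\end{equation}
This rule also holds when $z\otimes m=\sfI\otimes a$ and $z'\otimes m'$ is
a monomial, because $\tr(\sfI z')=0$. Thus it remains valid for
$z\otimes m\in\fgl(\VV)\otimes\sfA$.

Now take three monomials $X_i=z_i\otimes m_i$, at most one of type $\sfB$
and at most one of type $\sfC$. No cross product occurs in their Jacobi
sum, so \eqref{eq:one} may be applied twice. The first term of $[X_1,X_2]$
contributes
\[
z_1z_2z_3\otimes(m_1m_2)m_3-z_3z_1z_2\otimes m_3(m_1m_2)
+\tr(z_1z_2z_3)\,\delta_{m_1m_2,m_3}
\]
to $[[X_1,X_2],X_3]$. The second contributes the negative of this with $1$
and $2$ interchanged, and the third contributes
$\tr(z_1z_2)z_3\otimes\delta_{m_1,m_2}m_3$. Summing cyclically, we get
\begin{equation}\label{eq:J}
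\begin{split}
J={}&\sum_{\sigma\in\sfS_3}\sgn(\sigma)\,z_{\sigma1}z_{\sigma2}z_{\sigma3}
   \otimes(m_{\sigma1},m_{\sigma2},m_{\sigma3})\\
&+\cyc\tr(z_1z_2)\,z_3\otimes\delta_{m_1,m_2}m_3\\
&+\tr(z_1z_2z_3)\,\Delta(m_1,m_2,m_3)-\tr(z_2z_1z_3)\,\Delta(m_2,m_1,m_3),
\end{split}
\end{equation}
where $\Delta(m_1,m_2,m_3)=\cyc\delta_{m_1m_2,m_3}$. On
$\sfA\times\sfA\times\sfA$ and on $\sfA\times\sfB\times\sfC$, definition
\eqref{eq:delta} and the identity $\cyc[m_1m_2,m_3]=\cyc(m_1,m_2,m_3)$ give
\begin{equation}\label{eq:Delta}
3\Delta(m_1,m_2,m_3)=\cyc D_{m_1m_2,m_3}-\sfI\otimes\cyc(m_1,m_2,m_3).
\end{equation}

\smallskip
\emph{Types $\sfA\sfA\sfB$, $\sfA\sfA\sfC$, $\sfA\sfB\sfC$.} Up to sign and
the names of the variables, the only coefficients in \eqref{eq:J} that are
not zero by definition are
\[
\begin{gathered}
(a_1,a_2,b),\quad(a,b,c),\quad(b,c,a),\quad(c,a_1,a_2),\\
\delta_{a_1,a_2}b,\quad\delta_{a_1,a_2}c,\quad\delta_{b,c}a,\quad
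\Delta(a,b,c).
\end{gathered}
\]
The vanishing of the first seven is precisely (2) together with the first
three equations of (3). When they vanish, \eqref{eq:Delta} shows that
$\Delta(a,b,c)=0$ is the last equation of (3). So (2) and (3) imply $J=0$
on these types.

Conversely, for $\{i,j,k,l\}=\{0,1,2,3\}$, formula \eqref{eq:J} reads
\begin{equation}\label{eq:tests}
\begin{split}
J(E_{ij}\otimes m_1,E_{jk}\otimes m_2,E_{kl}\otimes m_3)
 &=E_{il}\otimes(m_1,m_2,m_3),\\
J(E_{ij}\otimes m_1,E_{ji}\otimes m_2,E_{kl}\otimes m_3)
 &=E_{kl}\otimes\delta_{m_1,m_2}m_3.
\end{split}
\end{equation}
Letting each of $l,k,j,i$ in turn be $0$, we see that $J=0$ forces the
first seven coefficients to vanish. The choice
$(z_1,z_2,z_3)=(E_{12},E_{20},E_{01})$ then gives $\Delta(a,b,c)=0$.

\smallskip
\emph{Type $\sfA\sfA\sfA$.} For $(z_1,z_2,z_3)=(E_{12},E_{21},E_{13})$ and
$(E_{12},E_{21},E_{31})$, the right side of \eqref{eq:J} is, respectively,
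\[
E_{13}\otimes\bigl((a_1,a_2,a_3)+\delta_{a_1,a_2}a_3\bigr)
\quad\text{and}\quad
E_{31}\otimes\bigl((a_3,a_1,a_2)+\delta_{a_1,a_2}a_3\bigr).
\]
So $J=0$ requires
\begin{equation}\label{eq:alt}
(a_1,a_2,a_3)=(a_3,a_1,a_2)=-\delta_{a_1,a_2}a_3.
\end{equation}
This makes the associator cyclically invariant and skew-symmetric in its
first two arguments, hence alternating. Therefore \eqref{eq:alt} holds if
and only if $\sfA$ is alternative and $\delta_{a_1,a_2}a_3=(a_1,a_3,a_2)$,
which is the formula for $D_{a_1,a_2}a_3$ in (1).

Assume \eqref{eq:alt}. Then \eqref{eq:J} and \eqref{eq:Delta} give
\[
\begin{split}
J={}&H\otimes(a_1,a_2,a_3)\\
&+\tfrac13\tr(z_1z_2z_3)\cyc D_{a_1a_2,a_3}
 -\tfrac13\tr(z_2z_1z_3)\cyc D_{a_2a_1,a_3},
\end{split}
\]
where
\[
H=\sum_{\sigma\in\sfS_3}z_{\sigma1}z_{\sigma2}z_{\sigma3}
-\cyc\tr(z_1z_2)z_3-\tr(z_1z_2z_3+z_2z_1z_3)\sfI.
\]
But $H$ is the full linearization of
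$x^3-\frac12\tr(x^2)x-\frac13\tr(x^3)\sfI$, which is zero on $\fsl(\VV)$ by
the Cayley--Hamilton theorem. Thus $J=0$ if $\cyc D_{a_1a_2,a_3}=0$
identically, and the triple $(E_{12},E_{23},E_{31})$ gives the converse.
As $D$ is skew-symmetric, this is the remaining equation of (1).

\smallskip
\emph{Types $\sfB\sfB\sfA$, $\sfB\sfB\sfB$, $\sfB\sfB\sfC$.} The invariance
of $\det$ under $\fsl(\VV)$, Cramer's rule, and the formula for a double
vector product are
\begin{equation}\label{eq:vector}
\begin{split}
(u_1\wedge u_2)x&=-xu_1\wedge u_2-u_1\wedge xu_2,\\
\det(u_1,u_2,u_3)\sfI&=\cyc u_1(u_2\wedge u_3),\\
(u_1\wedge u_2)\wedge v^*&=v^*(u_1)u_2-v^*(u_2)u_1.
\end{split}
\end{equation}
Put $X=x\otimes a$, $Y_i=u_i\otimes b_i$, $Z=v^*\otimes c$. Let
$t_1=T(b_1,b_2\times b_3)$, define $t_2,t_3$ cyclically, and let
$t=\frac13(t_1+t_2+t_3)$. Up to sign and numbering, the double brackets
that occur are
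\[
\begin{split}
[[Y_1,Y_2],X]&=(u_1\wedge u_2)x\otimes(b_1\times b_2)a,\\
[[X,Y_1],Y_2]&=(xu_1\wedge u_2)\otimes\bigl((ab_1)\times b_2\bigr),\\
[Y_1,[Y_2,Y_3]]&=u_1(u_2\wedge u_3)\otimes t_1
   +\det(u_1,u_2,u_3)\,\delta_{b_1,b_2\times b_3},\\
[[Y_1,Y_2],Z]&=\bigl((u_1\wedge u_2)\wedge v^*\bigr)
   \otimes\bigl((b_1\times b_2)\times c\bigr),\\
[[Y_1,Z],Y_2]&=v^*(u_2)u_1\otimes T(b_1,c)b_2
   +v^*(u_1)u_2\otimes\delta_{b_1,c}b_2.
\end{split}
\]
Using one line of \eqref{eq:vector} for each type, we obtain
\[
\begin{split}
J(Y_1,Y_2,X)&=(xu_1\wedge u_2)\otimes P(b_1,b_2)
   +(u_1\wedge xu_2)\otimes P(b_2,b_1),\\
J(Y_1,Y_2,Y_3)&=\cyc\Bigl(u_1(u_2\wedge u_3)\otimes(t-t_1)
   -\tfrac13\det(u_1,u_2,u_3)D_{b_1,b_2\times b_3}\Bigr),\\
J(Y_1,Y_2,Z)&=v^*(u_1)u_2\otimes Q(b_1,b_2)-v^*(u_2)u_1\otimes Q(b_2,b_1),
\end{split}
\]
where
\[
\begin{split}
P(b_1,b_2)&=(ab_1)\times b_2-(b_1\times b_2)a,\\
Q(b_1,b_2)&=(b_1\times b_2)\times c+T(b_2,c)b_1-\delta_{b_1,c}b_2.
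\end{split}
\]
Hence the three sums vanish identically if and only if
\[
P=0,\qquad t_1=t_2=t_3,\qquad\cyc D_{b_1,b_2\times b_3}=0,\qquad Q=0;
\]
for necessity take $u_i=e_i$, $x=E_{31}$ and $v^*=e_1^*$. Now $P=0$ and
$Q=0$ are the first lines of (4) and (6), and $t_1=t_2=t_3$ is the symmetry
of $T(b_1,b_2\times b_3)$. The symmetric trilinear map
$\cyc D_{b_1,b_2\times b_3}$ vanishes exactly when its diagonal
$3D_{b,b\times b}$ does, since $6\ne0$. So the two middle conditions are
the first line of (5).

\smallskip
\emph{Types $\sfC\sfC\sfA$, $\sfC\sfC\sfC$, $\sfC\sfC\sfB$.} Construct
$\cL'$ by \eqref{eq:bracket} from $(\sfA^{\mathrm{op}},\sfC,\sfB,\fs)$ in
place of $(\sfA,\sfB,\sfC,\fs)$, keeping $D_{a,a'}$, the cross products and
the actions of $\fs$, and putting
\[
a\cdot c=ca,\quad b\cdot a=ab,\quad T'(c,b)=T(b,c),\quad D'_{c,b}=-D_{b,c}.
\]
Transposing the lines of \eqref{eq:bracket} shows that
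\[
x\otimes a\mapsto-x^{\top}\otimes a,\quad
u\otimes b\mapsto u^{\top}\otimes b,\quad
v^*\otimes c\mapsto(v^*)^{\top}\otimes c,\quad d\mapsto d
\]
is an isomorphism of anticommutative algebras $\cL\to\cL'$. It exchanges
the types $\sfB$ and $\sfC$. By the previous step, $J$ vanishes on the last
three types if and only if the first lines of (4), (5), (6) hold for
$\cL'$. These are the second lines of (4), (5), (6) for $\cL$, with $c_1$
and $c_2$ interchanged in (6). All ten types have now been treated.
\end{proof}

\section{Higher dimensions}

The same formula covers the case studied in \cite[Sec.~4]{BB}, and shows
why the coordinates are associative there. Let $\dim\VV=n\ge4$, with
$n\ne0$ in $\FF$. Replace the denominator $3$ by $n$ in $x\circ y$ and in
\eqref{eq:bracket}, and let the fifth and sixth brackets in
\eqref{eq:bracket} be zero.

\begin{corollary}
With these changes, $\cL$ is a Lie algebra if and only if $\sfA$ is
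associative, items {\rm(0)}, {\rm(2)}, {\rm(3)} of Theorem \ref{th:main}
hold, and
\[
\begin{gathered}
\cyc D_{a_1,a_2a_3}=0,\qquad D_{a_1,a_2}a_3=[[a_1,a_2],a_3],\\
D_{b_1,c}b_2=T(b_1,c)b_2+nT(b_2,c)b_1,\\
D_{b,c_1}c_2=-c_2T(b,c_1)-nc_1T(b,c_2).
\end{gathered}
\]
\end{corollary}

\begin{proof}
Use matrices of size $n+1$, and replace the factors $\frac13$ and $3$ in
\eqref{eq:delta} and \eqref{eq:Delta} by $\frac1n$ and $n$. Formula
\eqref{eq:J} and the treatment of (0), (2), (3) are unchanged. Four nonzero
indices are now available, so \eqref{eq:tests} applies to type
$\sfA\sfA\sfA$ as well. Together with the triple $(E_{12},E_{23},E_{31})$,
it shows that $J=0$ on this type exactly when every coefficient in
\eqref{eq:J} is zero. This means that $\sfA$ is associative and that the
first two displayed equations hold. On types $\sfB\sfB\sfA$ and
$\sfB\sfB\sfB$ all double brackets vanish. On type $\sfB\sfB\sfC$ the
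condition is $Q=0$ with the cross product deleted, that is,
$\delta_{b_1,c}b_2=T(b_2,c)b_1$. This is the third equation, and
transposition gives the fourth.
\end{proof}

\end{document}
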